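\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\db}{\bar\partial}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}

\noindent{\sl Differential Geometry}

\begin{center}
{\Large\bf Harmonic Spinors and the Van de Ven Conjecture}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\footnotesize{\sl Abstract --} The smooth invariance of rationality
for complex surfaces is deduced from the linear theory of the Dirac operator
and a finite-dimensional fixed point lemma. No moduli space, gauge-theoretic
invariant or vortex equation is needed.}

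\bigskip
\noindent{\sl Abridged Version} -- This note contains a new proof of the
following result.

\begin{theorem}\label{main}
Let $X$ and $Y$ be diffeomorphic compact complex surfaces. If $Y$ is rational,
then so is $X$.
\end{theorem}

The theorem is due to Friedman and Qin \cite{FQ}, who used Donaldson theory;
see also Pidstrigatch \cite{P}. Much shorter proofs, based on Seiberg--Witten
invariants, were given by Okonek and Teleman \cite{OT1,OT2}, Friedman and Morgan
\cite{FM2}, and Brussee \cite{Br}. These presuppose the compactness of the
monopole moduli spaces, the construction of the invariants with their
dependence on the metric, and their computation on K\"ahler surfaces.

The proof below uses none of this. Its analytic tools are linear elliptic
theory, the Weitzenb\"ock formula and Rellich's theorem. From surface theory it
takes standard facts \cite{BHPV}, chiefly Castelnuovo's criterion. The
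Miyaoka--Yau inequality is quoted once, and only to cover orientation-reversing
diffeomorphisms, which are not discussed in \cite{OT1}.

The book \cite{FM1} reduces Van de Ven's conjecture to Theorem~\ref{main}, so
one recovers:

\begin{corollary}
Diffeomorphic compact complex surfaces have equal Kodaira dimensions.
\end{corollary}

Here is the idea. Join K\"ahler metrics on $X$ and $Y$ by a segment, and twist a
Dirac operator of positive index by linear combinations of $N$ fixed $1$-forms.
A lemma of Brouwer type gives a harmonic spinor which determines its own metric
and its own twist, according to any continuous rule we care to prescribe. Our
rule leaves two possibilities. Either the spinor sits at an end of the segment
and yields an effective divisor, or its square is a self-dual form which is
almost closed and is orthogonal to a class of positive square. As $b_+=1$, the
second possibility cannot persist when $N\to\infty$. Two divisors obtained in
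this way contradict the nefness of the canonical class of the minimal model
of $X$.

Several ideas are borrowed. The rule is a truncation of the curvature equation
of Seiberg and Witten, and Lemma~\ref{kahler} adapts Witten's computation on
K\"ahler surfaces \cite{W}. The inequality of Theorem~\ref{ineq} can also be
deduced from that computation and the wall crossing formula \cite{KM,OT3}, and
the Euler class in Lemma~\ref{fix} is the one behind that formula. A large
parameter was used by Taubes \cite{T}. Finite-dimensional approximation was
introduced into the subject by Furuta \cite{F} and applied to wall crossing by
Bauer \cite{Ba}; there it relies on the a priori estimates for the full
nonlinear equations. In the last step, the use of a K\"ahler class with
$K_Y\cdot\omega<0$ and of the two classes $K_{\min}\pm E$ comes from \cite{OT1}.
The new point is to keep the Dirac equation exact and to truncate the
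connection alone. The Weitzenb\"ock estimate and Witten's computation then hold
without error terms, and the monopole equations never have to be solved.

\noindent\hbox to 5cm{\hrulefill}

\medskip
We first fix notation for spinors; see \cite{Mo} or \cite[\S\S1,\,3]{OT2} for
these linear preliminaries. Consider a closed oriented Riemannian $4$-manifold
$(M,g)$ with a $\mathrm{Spin}^c$-structure, given by spinor bundles
$\Sigma^\pm$ and a Clifford multiplication $\gamma$. A unitary connection $a$ on
$\det\Sigma^+$ determines a spinor connection $\nabla$ and a Dirac operator $D$.
For a real $1$-form $\theta$ put $\nabla_\theta=\nabla+i\theta$ and
$D_\theta=D+i\gamma(\theta)$. The {\sl square} of a section $\psi$ of $\Sigma^+$
is the real self-dual $2$-form $q(\psi)$ such that
$$\eta\wedge q(\psi)=\langle i\gamma(\eta)\psi,\psi\rangle\,\vol
\qquad\hbox{for all real $2$-forms $\eta$.}$$
The quadratic map $q$ is $\mathrm{Spin}^c(4)$-equivariant, hence parallel for
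every $\nabla_\theta$. Pointwise, with a universal constant $C_0$,
\begin{equation}\label{q}
|q(\psi)|=\sqrt2\,|\psi|^2,\qquad
|\nabla q(\psi)|\le C_0\,|\psi|\,|\nabla_\theta\psi| .
\end{equation}
In terms of $L^2$-products, the Weitzenb\"ock formula reads
\begin{equation}\label{weitz}
\|D_\theta\psi\|^2=\|\nabla_\theta\psi\|^2+(R\psi,\psi)
+\int_M d\theta\wedge q(\psi),
\end{equation}
where $R=\frac14\mathrm{scal}_g+\frac12\gamma(F_a)$ does not depend on $\theta$.

Suppose next that $M$ is a K\"ahler surface, with K\"ahler form $\omega$ and
canonical bundle $K$. We write line bundles additively, and use the same letters
for their Chern classes. Every $\mathrm{Spin}^c$-structure has the form
$\Sigma^+=L\oplus\Lambda^{0,2}(L)$, $\Sigma^-=\Lambda^{0,1}(L)$ for a Hermitian
line bundle $L$, and $\det\Sigma^+=2L-K$. Assume that $L$ is holomorphic and that
$a$ is the Chern connection. Then
$$D_\theta=\sqrt2\,(\db_\theta+\db_\theta^{\,*}),\qquad
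\db_\theta=\db+i\theta^{0,1}\wedge\cdot\ ,$$
so $D$ has index $\chi(L)$. For $\psi=\alpha+\beta$, with $\alpha\in A^0(L)$ and
$\beta\in A^{0,2}(L)$, the formula for $\gamma$ gives
\begin{equation}\label{qk}
\eta\wedge q(\psi)=(|\alpha|^2-|\beta|^2)\,\eta\wedge\omega
+4\,\mathrm{Re}\langle i\eta^{0,2}\alpha,\beta\rangle\,\vol .
\end{equation}

Call a smooth real $1$-form $\theta$ {\sl adapted} if either
$\theta=d^cf:=i(\db-\partial)f$ for a real function $f$, or
$d\theta\wedge\omega=0$. Every smooth real $1$-form is the sum of two adapted
ones. Indeed, $dd^cf\wedge\omega=d\theta\wedge\omega$ is a Poisson equation for
$f$ whose right side has integral zero.

\begin{lemma}\label{kahler}
Let $\theta_j$ be finitely many adapted forms, $\lambda>0$, and $\psi$ a smooth
section of $\Sigma^+$. Put $p_j=\int d\theta_j\wedge q(\psi)$ and
$\theta=\lambda\sum p_j\theta_j$, and assume that $D_\theta\psi=0$.\\
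1. If $\int\omega\wedge q(\psi)>0$, then $H^0(L)\ne0$.\\
2. If $\int\omega\wedge q(\psi)<0$, then $H^2(L)\ne0$.
\end{lemma}

\pf Write $\theta=d^cf+\theta'$, where $\theta'=\lambda\sum' p_j\theta_j$ collects
the terms with $d\theta_j\wedge\omega=0$. Since $dd^cf$ has type $(1,1)$, we have
$\db_\theta^{\,2}=i(d\theta')^{0,2}$. Formula (\ref{qk}) and the Dirac equation
$\db_\theta^{\,*}\beta=-\db_\theta\alpha$ give
$$\lambda\,{\sum}' p_j^2=\int d\theta'\wedge q(\psi)
=4\,\mathrm{Re}\,(\db_\theta^{\,2}\alpha,\beta)=-4\,\|\db_\theta\alpha\|^2 .$$
Both sides must vanish, so $\theta'=0$, $\db_\theta\alpha=0$ and
$\db_\theta^{\,*}\beta=0$. Now $\theta=d^cf$, whence
$\db_\theta=e^{f}\circ\db\circ e^{-f}$. Thus $e^{-f}\alpha$ is a holomorphic
section of $L$, and $e^f\beta$ is a harmonic $L$-valued $(0,2)$-form. It remains
to note that $\int\omega\wedge q(\psi)=2(\|\alpha\|^2-\|\beta\|^2)$. \eop

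Such spinors will be supplied by the following variant of Brouwer's theorem.

\begin{lemma}\label{fix}
Let $B\subset\R^k$ be a product of $k$ compact intervals of positive length. Let
$D_b:H\to H'$, $b\in B$, be a norm-continuous family of Fredholm operators of
positive index between complex Hilbert spaces. For every continuous map
$\Phi:B\times\PP(H)\to B$ there is a pair $(b,[\psi])$ with
$$D_b\psi=0,\qquad \Phi(b,[\psi])=b .$$
\end{lemma}

\pf As $B$ is compact, there is a finite-dimensional subspace $V\cong\C^n$ of $H'$
with $V+\mathrm{im}\,D_b=H'$ for all $b$. The spaces $D_b^{-1}(V)$ form a vector
bundle of rank $n+\mathrm{ind}\,D_b\ge n+1$, which is trivial because $B$ is
contractible. So we can choose linear injections $T_b:\C^{n+1}\to D_b^{-1}(V)$
depending continuously on $b$. Let $b_0$ be the centre of $B$. For
$0\le\tau\le1$ and $z=(z_0,\dots,z_n)$, the formula
$$s_\tau(b,[z])=(1-\tau)\bigl(b-\Phi(b,[T_bz]),\ D_bT_bz\bigr)
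+\tau\bigl(b-b_0,\ (z_1,\dots,z_n)\bigr)$$
defines a section of $\R^k\oplus\OO(1)^{\oplus n}$ over $B\times\PP^n$. We need a
zero of $s_0$.

For $\tau>0$ the point $(1-\tau)\Phi+\tau b_0$ is interior to $B$, so $s_\tau$ has
no zero on $\partial B\times\PP^n$. If $s_0$ had no zero at all, the relative
Euler number of $s_\tau$ would therefore be defined, and equal to $0$, for every
$\tau$. But $s_1$ vanishes only at $(b_0,[1:0:\dots:0])$, and does so
transversally. \eop

We can now compare two K\"ahler structures on one manifold. When they coincide,
the next statement is an immediate consequence of Serre duality.

\begin{theorem}\label{ineq}
Let $(X_0,\omega_0)$ and $(X_1,\omega_1)$ be compact K\"ahler surfaces, with
canonical bundles $K_0$ and $K_1$, which have the same underlying oriented
manifold $M$. Assume that $b_+(M)=1$ and $[\omega_0]\cdot[\omega_1]>0$. If $L_0$
is a holomorphic line bundle on $X_0$ with $\chi(L_0)>0$ and $H^0(X_0,L_0)=0$,
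then
$$(2L_0-K_0)\cdot[\omega_1]\ \le\ K_1\cdot[\omega_1] .$$
\end{theorem}

\pf {\sl 1. The family of operators.} Let $g_0,g_1$ be the K\"ahler metrics. For
$0\le t\le1$ put $g_t=(1-t)g_0+tg_1$ and $\omega_t=(1-t)\omega_0+t\omega_1$. All we
need to know about $\omega_t$ is that it is closed and that $[\omega_t]^2>0$.

Let $(\Sigma^\pm,\gamma_0)$ be the $\mathrm{Spin}^c$-structure on $X_0$ defined by
$L_0$ with some Hermitian metric. Composing $\gamma_0$ with the positive symmetric
isometry $(T^*M,g_t)\to(T^*M,g_0)$, we get a Clifford multiplication $\gamma_t$
for $g_t$ on the same bundles. The structure $(\Sigma^\pm,\gamma_1)$ on $X_1$ is
defined by a Hermitian line bundle $L_1$, and
\begin{equation}\label{det}
2L_1-K_1=2L_0-K_0\quad\hbox{in } H^2(M,\mathbb Z).
\end{equation}
Since $b_+=1$, we have $H^2(X_1,\OO)=0$, so $L_1$ can be given a holomorphic
structure. Let $a_0,a_1$ be the two Chern connections on $\det\Sigma^+$, and put
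$a_t=(1-t)a_0+ta_1$. We write $\nabla_{t,\theta}$, $D_{t,\theta}$, $q_t$, $R_t$ for
the objects associated with $(g_t,\gamma_t,a_t)$. The elliptic operators
$$D_{t,\theta}:\ H=W^{1,2}(\Sigma^+)\longrightarrow H'=L^2(\Sigma^-)$$
all have index $\chi(L_0)>0$, and their kernels consist of smooth spinors.

Choose smooth real $1$-forms $\theta_1,\theta_2,\dots$ so that those of even index
are adapted to $X_0$, those of odd index are adapted to $X_1$, and each of the two
subsequences spans a $C^1$-dense subspace of the smooth real $1$-forms. It is
enough to split the members of a countable dense set into adapted summands. Put
$w_j(t)=1-t$ for $j$ even and $w_j(t)=t$ for $j$ odd.

\smallskip
{\sl 2. The fixed point.} Fix $N\ge1$. To $(t,x)\in B=[0,1]\times[-r,r]^N$ attach
the operator $D_{t,\theta}$ with $\theta=\sum_{j\le N}x_j\theta_j$. Given
$[\psi]\in\PP(H)$, normalize $\psi$ to have $L^2$-norm $1$ for $g_t$, and set
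$$m=\int\omega_t\wedge q_t(\psi),\qquad p_j=\int d\theta_j\wedge q_t(\psi),$$
$$\Phi(t,x,[\psi])=\bigl(\rho(t-m),\ Nw_1(t)p_1,\ \dots,\ Nw_N(t)p_N\bigr),$$
where $\rho:\R\to[0,1]$ is the nearest point retraction. The map $\Phi$ is
continuous. By (\ref{q}) each $p_j$ is bounded independently of $(t,x,\psi)$, so
$\Phi$ takes values in $B$ if $r=r(N)$ is large. Lemma~\ref{fix} gives $t$,
$\theta$ and a normalized $\psi$ with
\begin{equation}\label{fp}
D_{t,\theta}\psi=0,\qquad \theta=N\sum_{j\le N}w_j(t)\,p_j\,\theta_j,\qquad
t=\rho(t-m).
\end{equation}

If $m>0$, the last equation forces $t=0$. Then $\theta$ involves only forms adapted
to $X_0$, and Lemma~\ref{kahler} gives $H^0(X_0,L_0)\neq0$, contrary to the
hypothesis. If $m<0$, then $t=1$, and the same lemma gives $H^2(X_1,L_1)\ne0$. By
Serre duality $K_1-L_1$ has a nonzero holomorphic section, so
$(K_1-L_1)\cdot[\omega_1]\ge0$. In view of (\ref{det}), this is the desired
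inequality.

\smallskip
{\sl 3. The limit.} It remains to exclude that for every $N$ there is a solution
$(t_N,\theta^{(N)},\psi_N)$ of (\ref{fp}) with $m=0$. Suppose there is, and put
$Q_N=q_{t_N}(\psi_N)$. Substituting (\ref{fp}) in (\ref{weitz}), we get
\begin{equation}\label{bound}
\|\nabla_{t_N,\theta^{(N)}}\psi_N\|^2
+N\sum_{j\le N}w_j(t_N)\Bigl(\int d\theta_j\wedge Q_N\Bigr)^2
\ \le\ \max_{[0,1]\times M}|R_t| .
\end{equation}
The right side does not depend on $N$. The metrics $g_t$ form a compact smooth
family, so (\ref{q}) and the Cauchy--Schwarz inequality show that the forms $Q_N$
are bounded in $W^{1,1}$. By Rellich's theorem the inclusion $W^{1,1}\subset L^1$
is compact. Along a subsequence, therefore, $t_N\to t$ and $Q_N\to Q$ in $L^1$.
The form $Q$ is self-dual for $g_t$, has $L^1$-norm $\sqrt2$, and satisfies
$\int\omega_t\wedge Q=0$.

Dividing (\ref{bound}) by $N$, we see that $\int d\theta_j\wedge Q=0$ whenever
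$w_j(t)>0$. This covers all even $j$ or all odd $j$, so by density $dQ=0$ in the
sense of distributions. Being self-dual, $Q$ is also coclosed, hence harmonic and
smooth. Now $[Q]^2=\|Q\|^2>0$, $[\omega_t]^2>0$ and $[Q]\cdot[\omega_t]=0$, which is
impossible because $b_+=1$. \eop

We turn to Theorem~\ref{main}. Suppose that $X$ is not rational. Like $Y$, it is
simply connected, so $H^1(X,\OO)=0$ and $b_+(X)=2p_g(X)+1$ \cite[Ch.~IV]{BHPV}. We
reach a contradiction in three steps.

\medskip\noindent
i) {\sl Orientation.} Assume that the diffeomorphism reverses the complex
orientations, and put $n=b_+(X)$. Then $b_-(X)=b_+(Y)=1$, so $c_2(X)=n+3$ and, by
the signature formula, $c_1^2(X)=5n+3$. A non-rational surface with $c_1^2>0$ is of
general type \cite[Ch.~VI]{BHPV}. Such a surface satisfies $c_1^2\le3c_2$, with
equality only if its universal cover is the ball \cite{Mi,Y}. As $X$ is compact and
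simply connected, this gives $n<3$; as $n$ is odd, $n=1$. Thus $b_2(Y)=2$, and $Y$
is diffeomorphic to $S^2\times S^2$ or to $\PP^2\#\overline{\PP}{}^2$. Both manifolds
have orientation-reversing self-diffeomorphisms.

In every case, then, we may identify $X$ and $Y$ as oriented manifolds. In
particular $b_+(X)=1$, $p_g(X)=0$ and $\chi(\OO_X)=1$.

\medskip\noindent
ii) {\sl K\"ahler forms.} Since $p_g(X)=0$, every class in $H^2(X,\mathbb Z)$ comes
from a holomorphic line bundle. One of these has positive square, so $X$ is
projective \cite[Ch.~IV]{BHPV}. Let $\omega_0$ be any K\"ahler form on $X$.

The surface $Y$ has a K\"ahler form $\omega_1$ with $K_Y\cdot[\omega_1]<0$. This is
clear for $\PP^2$. Any other rational surface has a morphism to $\PP^1$ whose general
fibre $F$ is a smooth rational curve. Since $K_Y\cdot F=-2$, it suffices to add to
any K\"ahler form a large multiple of the pull-back of the area form of $\PP^1$.

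As $b_+=1$, we have $[\omega_0]\cdot[\omega_1]\ne0$. Conjugating the complex
structure of $Y$ keeps the orientation and changes the signs of both $K_Y$ and
$\omega_1$. So we may assume that $[\omega_0]\cdot[\omega_1]>0$.

\medskip\noindent
iii) {\sl The contradiction.} Let $\sigma:X\to X_{\min}$ be the contraction onto a
minimal model, and put $P=\sigma^*K_{\min}$. Then $K_X=P+E$, where the divisor
$E\ge0$ is contracted by $\sigma$, so that $P\cdot E=0$. By Castelnuovo's criterion,
a projective surface with $H^1(\OO)=H^0(2K)=0$ is rational. Hence
$|2K_{\min}|\ne\emptyset$. An irreducible curve of negative degree for $K_{\min}$
would then have negative square, and so be a $(-1)$-curve by adjunction. Thus
$K_{\min}$ is nef, and
$$P^2\ge0,\qquad P\cdot[\omega_0]\ge0 .$$

Neither $K_X$ nor $P=K_X-E$ has a nonzero section, and by Riemann--Roch both have
$\chi=1$. Apply Theorem~\ref{ineq} to each of them, with $X_0=X$ and $X_1=Y$:
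$$(P+E)\cdot[\omega_1]\le K_Y\cdot[\omega_1]<0,\qquad
(P-E)\cdot[\omega_1]\le K_Y\cdot[\omega_1]<0 .$$
The sum gives $P\cdot[\omega_1]<0$. So the real class $P$ is nonzero, and it is
orthogonal to $(1-t)[\omega_0]+t[\omega_1]$ for some $t\in[0,1]$. The latter class
has positive square and $b_+=1$, whence $P^2<0$. This contradiction proves
Theorem~\ref{main}. \eop

\end{document}
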